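\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cD}{\mathcal D}

\title{Goodman-type lower bounds for odd cycles:\\
the triangle excess and the exact range for Tur\'an graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Im, Kim, and Yang proved that a graphon of edge density $p\ge2/3$ has $C_m$-density at least $p^m-p(1-p)^{m-1}$ for every odd $m$.
We show that the excess in this inequality is at least $\frac12(1-p)^{m-3}$ times the excess in Goodman's inequality for triangles, and that $1/2$ is the best constant valid for all $m$.
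We then determine when the asymptotic optimality of Tur\'an graphs is exact.
For odd $m\ge5$, large $n$, and $3\le k\le n/3$, the graph $T_k(n)$ has fewer $m$-cycles than every other graph of its order and size if $n\ge(c_m+o(1))k^{m-3}$, and it is not a minimiser if $n\le(c_m-o(1))k^{m-3}$.
Here $c_5=20/3$ and $c_m/m\to2$.
We also obtain explicit stability in cut distance with the optimal exponent.
\end{abstract}

\section{Introduction}

How few copies of a fixed graph can a graph of given edge density contain?
For triangles, Goodman~\cite{Goodman} gave a polynomial bound that is tight for balanced complete multipartite graphs, and Razborov~\cite{Razborov} found the asymptotic minimum at every density.
For the five-cycle, Bennett, Dudek, Lidick\'y, and Pikhurko~\cite{BDLP} showed that Tur\'an graphs are asymptotically optimal and stable.
Im, Kim, and Yang~\cite{IKY} recently treated all odd cycles.

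To state their result, let $W\colon[0,1]^2\to[0,1]$ be a graphon, let $t(H,W)$ be the homomorphism density of $H$ in $W$, and let $p=t(K_2,W)$; see~\cite{Lovasz} for background.
For odd $m$, define the \emph{excess} and the \emph{degree variance} by
\[
 E_m(W)=t(C_m,W)-\bigl(p^m-p(1-p)^{m-1}\bigr),\qquad
 v(W)=\int_0^1\Bigl(\int_0^1W(x,y)\dd y-p\Bigr)^2\dd x .
\]
Goodman's inequality says that $E_3\ge0$.
The main theorem of~\cite{IKY} says that $E_m\ge0$ when $p\ge2/3$, with equality only for the balanced complete $k$-partite graphons $W_k$ and for $W\equiv1$.
An extension to $p>1/2$ is announced there.
Our first result has the same hypothesis as their theorem and a stronger conclusion.

\begin{theorem}[Comparison with the triangle excess]\label{thm:main}
Let $m\ge5$ be odd, and let $W$ be a graphon of edge density $p\ge2/3$. Then
\begin{equation}\label{eq:main}
 E_m(W)\ge\frac12(1-p)^{m-3}E_3(W)+\frac m{120}\,p^{m-2}v(W).
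\end{equation}
The factor $1/2$ cannot be replaced by a larger constant independent of $m$, even for regular graphons.
\end{theorem}

The proof does not use the theorem of~\cite{IKY}, so it also gives a short new proof of that theorem.
Moreover, any information about triangles now passes to all odd cycles.
For example, write $1-p=kx^2+y^2$ with $kx+y=1$ and $0\le y\le x$.
Razborov's theorem is equivalent to $E_3\ge2y(1-y)(x-y)^2$, and hence
\[
 t(C_m,W)\ge p^m-p(1-p)^{m-1}+(1-p)^{m-3}y(1-y)(x-y)^2 .
\]
This exceeds the bound of~\cite{IKY} at every $p\in[2/3,1)$ that is not a Tur\'an density.

\subsection{Exact minimality of Tur\'an graphs}

For an $n$-vertex graph, $E_m\ge0$ bounds the number of $m$-cycles only up to an error $O(n^{m-1})$.
It does not tell us whether the Tur\'an graph $T_k(n)$ is a true minimiser.
For triangles it always is, by Goodman's identity \eqref{eq:goodman} below.
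For longer odd cycles there is a sharp threshold. Define
\begin{equation}\label{eq:kappa}
 \kappa_m=\inf\Bigl\{\frac{E_m(W)}{(1-p)^{m-3}E_3(W)}:\ v(W)=0,\ E_3(W)>0\Bigr\},
 \qquad c_m=\frac m{\kappa_m}.
\end{equation}
Proposition~\ref{prop:kappa} shows that $c_5=20/3$, that $4m/3\le c_m<2m$, and that $c_m/m\to2$.

\begin{theorem}[The exact range]\label{thm:finite}
Let $m\ge5$ be odd and let $\varepsilon>0$.
The following hold for all sufficiently large $n$ and all integers $k$ with $3\le k\le n/3$.
\begin{enumerate}
\item[(i)] If $n\ge(c_m+\varepsilon)k^{m-3}$, then every $n$-vertex graph $G\not\cong T_k(n)$ with $e(G)\ge e(T_k(n))$ has more $m$-cycles than $T_k(n)$.
\item[(ii)] If $n\le(c_m-\varepsilon)k^{m-3}$, then some graph with the same degree sequence as $T_k(n)$ has fewer $m$-cycles.
\end{enumerate}
\end{theorem}

No divisibility condition is imposed.
In particular, for each fixed $k\ge3$ and all large $n$, the Tur\'an graph is the unique minimiser.
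For pentagons it stops being a minimiser when $k$ passes $(1+o(1))\sqrt{3n/20}$.

\subsection{Quantitative stability}

The stability result of~\cite{IKY} is proved by compactness, and its authors ask for an explicit bound on the cut distance $\delta_\square$.
Theorem~\ref{thm:main} supplies one.

\begin{corollary}\label{cor:stability}
Let $m\ge5$ be odd, let $k\ge3$, and let $W$ have edge density $p=1-1/k$.
With $E=t(C_m,W)-t(C_m,W_k)$,
\[
 \delta_\square(W,W_k)\le110\sqrt{\frac{E}{mp^{m-2}}}+400\,k^{m-2}E .
\]
For each $m$ and $k$, the exponent $1/2$ is optimal as $E\to0$.
\end{corollary}

\subsection{Proof strategy}

\paragraph{Step 1: The leading eigenvalue.}
Following~\cite{IKY}, we separate constant functions from those of mean zero.
In place of their excursion expansion, we use eigenvalue interlacing to show that irregular degrees raise $t(C_m,W)$ by a multiple of $v(W)$.

\paragraph{Step 2: A quadratic majorant.}
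Each remaining eigenvalue is bounded by a weighted average of the degrees in $1-W$.
Jensen's inequality for a suitable quadratic then shows that these eigenvalues cost less than Step~1 gains.
This use of Jensen's inequality appears in Kim~\cite[Section~4.4]{Kim}, where cycle densities are compared in the opposite direction.

\paragraph{Step 3: Degenerate closed walks.}
In a finite graph, discarding closed walks that repeat a vertex subtracts roughly $m/n$ times the triangle excess.
The threshold occurs where this loss balances the gain $\kappa_m(1-p)^{m-3}E_3$.

\paragraph{Organisation.}
Section~\ref{sec:prelim} collects spectral preliminaries, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Section~\ref{sec:count} expands the number of cycles in a finite graph, and Section~\ref{sec:threshold} proves Theorem~\ref{thm:finite}.
Stability is treated in Section~\ref{sec:stability}, and open questions in Section~\ref{sec:conclusion}.

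\section{Graphon preliminaries}\label{sec:prelim}

Throughout, $m\ge5$ is odd. Given $W$, write
\[
 U=1-W,\quad q=1-p,\quad u(x)=\int_0^1U(x,y)\dd y,\quad
 M_j=\int u^j,\quad Z_j=M_{j-1}-t(C_j,U).
\]
Thus $v=v(W)=M_2-q^2$. Expanding $t(C_3,1-U)$ gives Goodman's identity
\begin{equation}\label{eq:goodman}
 E_3=2v+Z_3,\qquad Z_3=\int U(x,y)U(y,z)W(x,z)\dd x\dd y\dd z\ge0 .
\end{equation}
Let $T_W$ and $T_U$ be the integral operators of $W$ and $U$, so that cycle densities are traces of their powers.
If $v=0$, both preserve the constants and they are negatives of each other on functions of mean zero.
In that case $E_j=Z_j$ for odd $j$.
For any $W$ and any unit vector $\phi\in L^2[0,1]$, the inequality $2|\phi(x)\phi(y)|\le\phi(x)^2+\phi(y)^2$ gives
\begin{equation}\label{eq:degree}
 |\ip\phi{T_U\phi}|\le\int u\phi^2 .
\end{equation}
We write $h_j$ for the complete homogeneous symmetric polynomial of degree $j$, and $s_+=\max\{s,0\}$.

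\begin{lemma}\label{lem:spectral}
Let $\alpha,\beta\ge0$ and $\varphi(s)=s^{m-2}-\alpha s$.
If $\varphi(\theta)\le\beta$ for every negative eigenvalue $\theta$ of $T_U$, then
\[
 Z_m-\alpha Z_3\ge-\int u\,\bigl(\beta-\varphi(u)\bigr)_+ .
\]
Also, $Z_3\ge2|\theta|^3$ for every negative eigenvalue $\theta$.
\end{lemma}

\begin{proof}
Let $\theta_i$ be the nonzero eigenvalues, let $\phi_i$ be orthonormal eigenfunctions, and put $s_i=\int u\phi_i^2\ge|\theta_i|$.
Bessel's inequality gives $\sum_i\theta_i^2\phi_i(x)^2\le u(x)$.
The function $\Phi=\max\{\varphi,\beta\}$ is nonnegative, convex, and nondecreasing on $[0,\infty)$.
Hence $\varphi(\theta_i)\le\Phi(s_i)\le\int\Phi(u)\phi_i^2$.
Summing with weights $\theta_i^2$ gives $t(C_m,U)-\alpha t(C_3,U)\le\int u\Phi(u)$.
The first claim follows because $M_{m-1}-\alpha M_2=\int u\varphi(u)$.
For the second, Bessel's inequality gives $Z_3\ge\sum_i\theta_i^2(s_i-\theta_i)$, and every summand is nonnegative.
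\end{proof}

\begin{proposition}\label{prop:kappa}
Let $\kappa_m'=\min_{x\ge0}(1+x^{m-2})/(1+x)$. Then
\[
 \tfrac12<\kappa_m'\le\kappa_m\le\tfrac23(1+2^{2-m})\le\tfrac34 .
\]
In particular, $\kappa_5=\kappa_5'=3/4$. Moreover, $\kappa_m\to1/2$ as $m\to\infty$.
\end{proposition}

\begin{proof}
We have $\kappa'_m>1/2$ because $1+2x^{m-2}>x$ for $x\ge0$.
Also $\kappa_5'=\min(1-x+x^2)=3/4$.
For regular $W$, Lemma~\ref{lem:spectral} applies with $\alpha=\kappa_m'q^{m-3}$ and $\beta=\varphi(q)$, and gives $Z_m\ge\kappa_m'q^{m-3}Z_3$.

If $U=W_3$, its nonzero eigenvalues are $q,-q/2,-q/2$, with $q=2/3$.
Thus $Z_j=q^j(1/2+2^{1-j})$ for odd $j$, which gives the upper bound.

Finally, fix $0<x<1$, split $[0,1]$ into halves, and let $U$ be $1$ across them and $(1-x)/(1+x)$ within them.
Its nonzero eigenvalues are $q=1/(1+x)$ and $-xq$, so $Z_j=q^j(x+x^j)$.
Hence $\kappa_m\le(1+x^{m-1})/(1+x^2)$. Let $m\to\infty$ and then $x\to1$.
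\end{proof}

Replacing $U$ by $i$ disjoint copies of itself, each of measure $1/i$, divides $q$ by $i$ and $Z_j$ by $i^{j-1}$.
The ratio in \eqref{eq:kappa} is unchanged, so the examples above can be given edge density at least $2/3$.
This proves the last assertion of Theorem~\ref{thm:main}.
A similar construction relaxes regularity to a bound on the maximum degree.

\begin{lemma}\label{lem:maxdeg}
If all degrees of a graphon $V$ are at most $q$, then
\[
 q^{m-1}-t(C_m,V)\ge\kappa_mq^{m-3}\bigl(q^2-t(C_3,V)\bigr).
\]
\end{lemma}

\begin{proof}
Let $w(x)=q-\int V(x,y)\dd y$. If $\int w=0$, the claim follows from \eqref{eq:kappa} and Lemma~\ref{lem:spectral}.
Otherwise, take $i$ disjoint copies of $V$, each of measure one, and join distinct copies by the kernel $w(x)w(y)/((i-1)\int w)$.
For large $i$ this kernel is at most $1$, and all degrees become $q$.
The new $j$-cycles have total weight $O(1/i)$ per copy.
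Rescale to total measure one, apply the regular case, and let $i\to\infty$.
\end{proof}

\section{Comparison with the triangle excess}\label{sec:main}

We now prove \eqref{eq:main}.
Averaging $W$ over finer and finer grids preserves $p$, and all homomorphism densities converge.
We may therefore assume that $W$ is a step graphon on equal intervals and work in the finite-dimensional space of step functions.
We may also assume $q>0$.

Let $g=u-q$, and let $A$ be the compression of $T_U$ to the functions of mean zero.
The compression of $T_W$ is then $-A$.
Let $a_i$ be the eigenvalues of $A$, with orthonormal eigenfunctions $\phi_i$.
Since $A$ has kernel $U(x,y)-u(x)-g(y)$,
\begin{equation}\label{eq:R}
 \sum_ia_i^2\phi_i(x)^2\le R(x):=u(x)(1-u(x))-2(T_Ug)(x)+v,
 \qquad \int R=pq-2v .
\end{equation}
In particular, $|a_i|\le b:=\sqrt{pq}$.
Define $\rho\in[-b,b]$ by $\ip g{Ag}=\rho v$, taking $\rho=0$ if $v=0$, and put
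\[
 z=1+\rho/p,\qquad z'=\max\{z,1/2\}.
\]
As $q\le p/2$, we have $0<z\le1+1/\sqrt2<1.7072$.
We use the constants
\[
 (\omega,\Lambda,\Gamma)=
 \begin{cases}(3/4,\ 2.15,\ 13/8)&\text{if }m=5,\\
 (7/8,\ 3.2,\ 21/32)&\text{if }m\ge7.\end{cases}
\]

\subsection{The leading eigenvalue}

\begin{lemma}\label{lem:gain}
We have $t(C_m,W)\ge p^m-\Tr A^m+\omega mp^{m-2}v/z'$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $T_W$, and let $\delta=\lambda_1-p\ge0$.
Since $\sum_i\lambda_i^2\le p$, we have $|\lambda_i|\le b$ for $i\ge2$.
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $-A$.
Interlacing gives $\mu_i\ge\lambda_{i+1}$, and comparing traces gives $\sum_i(\mu_i-\lambda_{i+1})=\delta$.
Therefore
\[
 t(C_m,W)+\Tr A^m-p^m\ge(p+\delta)^m-p^m-mb^{m-1}\delta
 \ge\omega mp^{m-1}\delta+\binom m2p^{m-2}\delta^2,
\]
where we used $(b/p)^{m-1}\le2^{-(m-1)/2}\le1-\omega$.

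The operator $\lambda_1I-T_W$ is positive semidefinite.
Restricting it to the span of $1$ and $g$ gives $v\le\delta(\lambda_1+\rho)\le\delta(pz'+\delta)$.
Thus $v/z'\le p\delta+2\delta^2$, and the lemma follows from $2\omega m\le\binom m2$.
\end{proof}

\subsection{A quadratic majorant}

In the rest of this section, set $\alpha=q^{m-3}/2$, $\varphi(s)=s^{m-2}-\alpha s$, and
\[
 \Phi(s)=\varphi(q)+\varphi'(q)(s-q)+\Lambda p^{m-4}(s-q)^2 .
\]
Note that $\varphi(q)=q^{m-2}/2$ and $\varphi'(q)=(m-5/2)q^{m-3}$.

\begin{lemma}\label{lem:majorant}
We have $\varphi(a)\le\Phi(s)$ whenever $a\le0$ and $s\in\mathbb R$, and whenever $0<a\le\min\{s,b\}$.
In particular, $\Phi\ge0$.
\end{lemma}

\begin{proof}
Let $\sigma=\min_{x\ge0}\bigl((1-x)/2+x^{m-2}\bigr)$, so that $\max_{a\le0}\varphi(a)=\varphi(q)-\sigma q^{m-2}$.
Completing the square in $\Phi$ and using $q\le p/2$, we see that the first assertion follows from
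\begin{equation}\label{eq:Lambda}
 (m-5/2)^2\,2^{2-m}/\sigma\le\Lambda .
\end{equation}
For $m=5$, we have $\sigma=1/2-1/(3\sqrt6)>0.3639$, and the left side is below $2.15$.
For $m\ge7$, put $\ell=m-2$.
The minimum defining $\sigma$ is attained where $x^{\ell-1}=1/(2\ell)$, and it equals $(1+(\ell-1)(1-x))/(2\ell)$.
Since $(1-1/(\ell-1))^{\ell-1}\ge1/4\ge1/(2\ell)$, we have $1-x\ge1/(\ell-1)$, and so $\sigma\ge1/\ell$.
The left side of \eqref{eq:Lambda} is then at most $(m-5/2)^2(m-2)2^{2-m}$.
This is below $3.2$ at $m=7$ and decreases afterwards.

For the second assertion, let $H_j=h_j(1/2,1/2,1/\sqrt2)$.
Then $H_1<1.71$, $H_2<1.96$, and $H_j=H_{j-1}/\sqrt2+(j+1)2^{-j}$, so $H_j<2$ for all $j$.
For $0\le x\le b$ it follows that
\[
 \varphi(x)-\varphi(q)-\varphi'(q)(x-q)=h_{m-4}(q,q,x)(x-q)^2\le2p^{m-4}(x-q)^2 .
\]
Hence $\varphi\le\Phi$ on $[0,b]$.
Now let $0<a\le s':=\min\{s,b\}$. We may assume $\varphi(a)>0$, since $\Phi\ge0$.
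By convexity, $\varphi$ increases on $[a,\infty)$, so $\varphi(a)\le\varphi(s')\le\Phi(s')$.
Finally $\Phi(s')\le\Phi(s)$, because $b\ge q$ and $\Phi$ increases on $[q,\infty)$.
\end{proof}

\begin{lemma}\label{lem:cost}
With $c(z)=\Lambda+\Gamma(1.62-z)_+$,
\begin{equation}\label{eq:cost}
 \sum_ia_i^2\varphi(a_i)-pq\varphi(q)+3\alpha(p-\rho)v\le c(z)p^{m-2}v .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v\ge1/36$. By \eqref{eq:R}, $\sum_ia_i^2\le2/9-1/18=1/6$.
We have $\varphi(a)\le\Phi(q)=\varphi(q)$ for $a\le0$, and $\varphi(a)\le a^{m-2}$ for $a>0$.
The first two terms of \eqref{eq:cost} therefore total at most
\[
 6^{-m/2}\le36\cdot6^{-m/2}(3/2)^{m-2}p^{m-2}v\le1.38\,p^{m-2}v .
\]
The third is at most $6\alpha pv\le0.75\,p^{m-2}v$, and $1.38+0.75<\Lambda$.

Now suppose that $v<1/36$.
Since $g$ has mean zero, Cauchy--Schwarz gives $|T_Ug|\le\sqrt v/2$, and so $R\le(1/2+\sqrt v)^2\le4/9\le p^2$.
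Using $g\ge-q$, we also have
\[
 \int gR=(1-2q-2\rho)v-\int g^3\le(p-2\rho)v=p(3-2z)v .
\]
By \eqref{eq:degree}, Lemma~\ref{lem:majorant}, and Jensen's inequality,
$\varphi(a_i)\le\Phi(\int u\phi_i^2)\le\int\Phi(u)\phi_i^2$.
Together with \eqref{eq:R}, this yields
\[
 \sum_ia_i^2\varphi(a_i)\le\int\Phi(u)R\le pq\varphi(q)+\varphi'(q)p(3-2z)v+\Lambda p^{m-2}v .
\]
As $p-\rho=p(2-z)$, the left side of \eqref{eq:cost} is at most
\[
 \Bigl(\Lambda+(q/p)^{m-3}\bigl[(3m-\tfrac92)-(2m-\tfrac72)z\bigr]\Bigr)p^{m-2}v .
\]
It remains to note that $(3m-9/2)/(2m-7/2)<1.62$ and $2^{3-m}(2m-7/2)\le\Gamma$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Expanding the trace in block form gives $t(C_3,W)=p^3-\Tr A^3+3(p-\rho)v$.
Lemmas~\ref{lem:gain} and~\ref{lem:cost} now imply
\[
 E_m-\alpha E_3\ge\frac{\omega m-z'c(z)}{z'}\,p^{m-2}v .
\]
If $z<1/2$, then $z'c(z)\le c(0)/2<2.4$.
If $1/2\le z\le1.62$, then $z'c(z)$ is a quadratic in $z$, which is at most $3.52$ for $m=5$ and at most $5.19$ for $m\ge7$.
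If $z>1.62$, then $z'c(z)\le1.7072\Lambda$.
So $z'c(z)\le3.671$ for $m=5$, and $z'c(z)\le5.47$ for $m\ge7$.
In both cases $(\omega m-z'c(z))/z'\ge m/120$.
\end{proof}

\section{Counting cycles in finite graphs}\label{sec:count}

We next express the number of cycles in a graph as a function of its degrees plus explicit corrections.
Let $G$ have $n$ vertices, and let $N(G)$ count the injective homomorphisms from $C_m$ to $G$, which is $2m$ times the number of $m$-cycles.
We apply the notation of Section~\ref{sec:prelim} to the step graphon $W$ of $G$.
Thus $U$ is the complement of $G$ with a loop at each vertex, and $u$ takes values in $\{1/n,2/n,\ldots,1\}$. Set
\[
 \Delta=\norm u_\infty,\qquad \cD=\frac12\int U(x,y)\bigl(u(x)-u(y)\bigr)^2\dd x\dd y .
\]
Implicit constants in this section depend only on $m$.

M\"obius inversion gives
\begin{equation}\label{eq:mobius}
 n^{-m}N(G)=\sum_\pi\mu(\pi)\,n^{|\pi|-m}\,t(C_m/\pi,W).
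\end{equation}
Here $\pi$ ranges over partitions of $V(C_m)$ into independent sets, $C_m/\pi$ is the simple quotient graph, and $\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!$.
For any graph $H$,
\begin{equation}\label{eq:complement}
 t(H,W)=\sum_{S\subseteq E(H)}(-1)^{|S|}\prod_Ct(C,U),
\end{equation}
where $C$ ranges over the components of $(V(H),S)$.
Insert \eqref{eq:complement} into \eqref{eq:mobius} and replace each $t(C,U)$ by $M_{|V(C)|-1}$.
The result is a polynomial $F_n$ in $M=(M_1,\ldots,M_{m-1})$.
Let $F$ be the part contributed by the partition into singletons, so that the coefficients of $F_n-F$ are $O(1/n)$.
The replacement changes nothing when $G$ is complete multipartite.
For $\mathbf q=(q,q^2,\ldots,q^{m-1})$, we have $F(\mathbf q)=p^m-pq^{m-1}$.

\begin{lemma}\label{lem:count}
For every $n$-vertex graph $G$,
\begin{align}
 n^{-m}N(G)&=F_n(\mathbf q)+E_m+O(E_3/n),\label{eq:crude}\\
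 n^{-m}N(G)&=F_n(M)+Z_m-\frac mnZ_3+m\cD+O\Bigl(\Delta\cD+\frac{\Delta Z_3}n\Bigr).\label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
We need two estimates. First, if $C$ is connected and has $j\ge3$ vertices, then
\begin{equation}\label{eq:connected}
 t(C,U)-M_{j-1}=O(\Delta^{j-3}Z_3).
\end{equation}
Indeed, $M_{j-1}$ is the density of a star.
Both densities count every $j$-tuple spanning a clique of $U$, and count only tuples spanning a connected graph.
A connected graph that is not complete can be grown from an induced two-edge path by attaching one vertex at a time, which gives \eqref{eq:connected}.
Since $M_j-q^j=O(v)$, each term of \eqref{eq:mobius} with $|\pi|<m$ differs from its counterpart in $F_n(\mathbf q)$ by $O((Z_3+v)/n)$.
This proves \eqref{eq:crude}.

Second, for the path $P_j$ with $j$ edges,
\begin{equation}\label{eq:paths}
 \begin{gathered}
 t(P_2,U)=M_2,\qquad t(P_3,U)=M_3-\cD,\\
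 t(P_j,U)=M_j+O(\Delta^{j-3}\cD)\quad(j\ge4).
 \end{gathered}
\end{equation}
To see this for $j\ge3$, let $\nu$ be the measure on $[0,1]^{j-1}$ with density
$\prod_{i=1}^{j-2}U(x_i,x_{i+1})\big/\prod_{i=2}^{j-2}u(x_i)$.
Each consecutive pair of coordinates has marginal density $U$. With $y_i=u(x_i)$,
\[
 M_j-t(P_j,U)=\int\Bigl(\frac1{j-1}\sum_iy_i^{j-1}-\prod_iy_i\Bigr)\dd\nu .
\]
The integrand and its gradient vanish when all $y_i$ are equal.
It is therefore $O(\Delta^{j-3}\sum_i(y_i-y_{i+1})^2)$, and it equals $(y_1-y_2)^2/2$ when $j=3$.

We now track the errors made in passing to $F_n(M)$.
In the expansion of $t(C_m,W)$, the full edge set contributes $Z_m$, and each of the $m$ three-edge paths contributes $\cD$.
Every other set $S$ contributes $O(\Delta\cD)$, by \eqref{eq:paths} and because each further nontrivial component gives a factor at most $\Delta$.

A partition with $m-1$ blocks has $\mu(\pi)=-1$.
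By \eqref{eq:connected}, the error in $t(C_m/\pi,W)$ is $Z_3$ for each triangle of $C_m/\pi$, plus $O(\Delta Z_3)$.
A triangle arises exactly when the identified vertices are the ends of a three-edge path, so these quotients contain $m$ triangles in total.
Finally, partitions with fewer blocks contribute $O(Z_3/n^2)$, and $\Delta\ge1/n$.
\end{proof}

The next lemma will show that $F_n$ favours nearly equal degrees.

\begin{lemma}\label{lem:gamma}
For $0\le q\le1/3$, the quantity $\gamma(q)=\sum_{j=2}^{m-1}\binom j2q^{j-2}\,\partial_jF(\mathbf q)$ is positive.
\end{lemma}

\begin{proof}
For $2\le j\le m-2$, a component with $j$ edges can be placed on $C_m$ in $m$ ways, and $m-j-2$ edges are then unconstrained.
Hence $\partial_jF(\mathbf q)=m(-1)^jp^{m-2-j}$. Also $\partial_{m-1}F=m-1$.
Thus $\gamma(q)$ is half the second derivative at $s=q$ of
\[
 m\,\frac{p^{m-1}-s^{m-1}}{p+s}+(m-1)s^{m-1}.
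\]
Using $p^{m-1}-q^{m-1}\ge p^{m-3}(p-q)\ge p^{m-3}/3$, we obtain
\begin{align*}
 \gamma(q)&=m(p^{m-1}-q^{m-1})+m(m-1)q^{m-2}-\binom{m-1}2q^{m-3}\\
 &\ge p^{m-3}\Bigl(\frac m3-\binom{m-1}22^{3-m}\Bigr)>0.\qedhere
\end{align*}
\end{proof}

\section{The threshold for Tur\'an graphs}\label{sec:threshold}

We prove both parts of Theorem~\ref{thm:finite} by considering a sequence of putative counterexamples with $n\to\infty$.
We pass to subsequences freely and write $T=T_k(n)$.

\subsection{Minimality above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
Suppose that $e(G)\ge e(T)$ and $N(G)\le N(T)$.
It suffices to show that $G\cong T$ when $e(G)=e(T)$, since deleting edges creates no cycles and adding an edge to $T$ creates an $m$-cycle.
We may assume that $k$ is constant or that $k\to\infty$.
The two graphs have the same $q=1/k+O(k/n^2)$.
The hypothesis gives $qk\to1$ and $nq\to\infty$, and it keeps $nq^{m-3}$ bounded away from zero.
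Unmarked quantities refer to $G$.

\smallskip\noindent\emph{Localising the degrees.}
The graph $T$ has $Z_3=0$ and $v\le n^{-2}$, so its excesses $E_3$ and $E_m$ are $O(n^{-2})$.
By \eqref{eq:crude}, $E_m\le O(n^{-2}+E_3/n)$. Theorem~\ref{thm:main} then gives
\begin{equation}\label{eq:local}
 q^{m-3}E_3+v=O(n^{-2}+E_3/n).
\end{equation}
When $k=3$, the density may be below $2/3$ by $O(n^{-2})$.
We then apply the theorem to $W+s(1-W)$ with $s=O(n^{-2})$, which does not affect \eqref{eq:local}.

Note that $\norm{u-q}_\infty^2\le nv$.
If $k$ is constant, \eqref{eq:local} gives $v=O(n^{-2})$, and so $\norm{u-q}_\infty\to0$.
If $k\to\infty$, we use $E_3\le3v+q^2$ to get $v=O(n^{-2}+q^2/n)$.
Then $\norm{u-q}_\infty^2=O(1/n+q^2)=O(q^2)$, so $\Delta=O(q)\to0$.

\smallskip\noindent\emph{The contribution of the degrees.}
Let $u_0=\lfloor n/k\rfloor/n$ and $u_1=u_0+1/n$, and put
\[
 X=\int(u-u_0)(u-u_1).
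\]
The integrand is nonnegative by integrality, and it vanishes identically for $T$.
For $j\ge2$, the polynomial $s^j-(s-u_0)(s-u_1)h_{j-2}(u_0,u_1,s)$ is affine in $s$.
With $q_*=\lim q$, it follows that
\[
 M_j(G)-M_j(T)=\int(u-u_0)(u-u_1)h_{j-2}(u_0,u_1,u)=\Bigl(\binom j2q_*^{j-2}+o(1)\Bigr)X .
\]
By the mean value theorem, $F_n(M(G))-F_n(M(T))=(\gamma(q_*)+o(1))X$.

If $k\to\infty$, the terms $m\cD+O(\Delta\cD)$ in \eqref{eq:fine} have a nonnegative sum.
If $k$ is constant, they are $o(Z_3)$, because
\[
 \cD\le\norm{u-q}_\infty\int U(x,y)\,|U(x,z)-U(y,z)|\dd x\dd y\dd z=2\norm{u-q}_\infty Z_3 .
\]
In either case, \eqref{eq:fine} gives
\begin{equation}\label{eq:balance}
 0\ge(\gamma(q_*)+o(1))X+Z_m-\frac mnZ_3-o(q^{m-3}Z_3).
\end{equation}

\smallskip\noindent\emph{The contribution of the cycles.}
By hypothesis, there is a constant $\kappa<\kappa_m$ with $\limsup m/(nq^{m-3})<\kappa$.
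We may assume that $nq^{m-3}\ge3m$ throughout, in which case we take $\kappa=1/2$, or that $nq^{m-3}<3m$ throughout.
We claim that
\begin{equation}\label{eq:claim}
 Z_m\ge\kappa q^{m-3}Z_3-o(X).
\end{equation}

Let $\varphi(s)=s^{m-2}-\kappa q^{m-3}s$.
Suppose first that, for some constant $0\le\xi<1-\kappa$, every negative eigenvalue $\theta$ of $T_U$ satisfies $\varphi(\theta)\le\xi q^{m-2}$.
There is a constant $\eta>0$ such that $\varphi(s)\ge\xi q^{m-2}$ for $s\ge(1-\eta)q$.
The set $\{u<(1-\eta)q\}$ has measure $O(X/q^2)$, and it is eventually empty if $k$ is constant.
Lemma~\ref{lem:spectral} therefore gives \eqref{eq:claim}, with error $O(q^{m-3}X)$ if $k\to\infty$ and no error otherwise.

This argument applies whenever $\kappa<\kappa_m'$, which covers the case $\kappa=1/2$ and the case $m=5$.
It also applies, with $\xi=\kappa/4$, if $T_U$ has no eigenvalue below $-q/4$, since $\kappa<3/4$.

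In the remaining case, $m\ge7$, $nq^{m-3}<3m$, and $T_U$ has an eigenvalue below $-q/4$.
Then $k\to\infty$ and $nq^2\to\infty$, and Lemma~\ref{lem:spectral} gives $Z_3\ge q^3/32$.
The graphon
\[
 V(x,y)=U(x,y)\min\{1,q/u(x),q/u(y)\}
\]
has degrees at most $q$, and $\norm{U-V}_1\le2\int(u-q)_+=\norm{u-q}_1$.
For $j\in\{3,m\}$, both $t(C_j,U)-t(C_j,V)$ and $M_{j-1}-q^{j-1}$ are $O(q^{j-2}\norm{u-q}_1)$, since $\Delta=O(q)$.
By integrality, $\norm{u-q}_1\le1/n+nX$. Lemma~\ref{lem:maxdeg} now yields
\[
 Z_m\ge\kappa_mq^{m-3}Z_3-O(q^{m-2}/n)-O(nq^{m-2}X).
\]
The first error is $O(q^{m-3}Z_3/(nq^2))=o(q^{m-3}Z_3)$, and the second is $O(qX)$.
As $\kappa<\kappa_m$, this proves \eqref{eq:claim}.

\smallskip\noindent\emph{Conclusion.}
By Lemma~\ref{lem:gamma} and the choice of $\kappa$, inequalities \eqref{eq:balance} and \eqref{eq:claim} force $X=Z_3=0$ for large $n$.
Thus $G$ is complete multipartite, with parts of size $nu_0$ or $nu_1$.
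It has as many edges as $T$, hence as many vertices of each degree, and so $G\cong T$.
\end{proof}

\subsection{Better graphs below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
Here $k\to\infty$. Let $D\ge3$ be a size shared by at least $k/2$ parts of $T$.
Suppose that $H$ is a $(D-1)$-regular graph whose order $|H|$ is a bounded multiple of $D$.
Form $G$ from $T$ by placing the complement of $H$ on the union of $|H|/D$ parts of size $D$.
Then $G$ has the degree sequence of $T$, and it has $\cD=0$.
With $B$ the adjacency matrix of $H$, put $\zeta_j=|H|D^{j-1}-\Tr(B+I)^j$.
Then $\zeta_j=n^jZ_j\ge0$ for $j\ge3$, and \eqref{eq:fine} gives
\begin{equation}\label{eq:swap}
 N(G)-N(T)=\zeta_m-(m+o(1))n^{m-4}\zeta_3 .
\end{equation}
If $D$ is constant, let $H$ be $K_{D,D}$ minus a perfect matching.
Then $\zeta_3>0$ and $\zeta_m=O(1)$, so \eqref{eq:swap} is negative.

Now let $D\to\infty$. Choose $\kappa>\kappa_m$ with $\kappa(c_m-\varepsilon)<m$.
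By \eqref{eq:kappa}, there is a regular graphon $W_0=1-U_0$, with $U_0$ of degree $q_0$, such that
\[
 \xi:=q_0^{-m}\bigl(\kappa q_0^{m-3}E_3(W_0)-E_m(W_0)\bigr)>0 .
\]
With high probability, a $U_0$-random graph on $\lfloor D/q_0\rfloor$ vertices has all degrees $(1+o(1))D$, and its $C_3$- and $C_m$-densities tend to those of $U_0$.
Delete $o(D^2)$ edges to make its maximum degree at most $D-1$, and take $i$ disjoint copies, where $i$ is a constant to be chosen.

We complete this graph to a regular one, in the manner of Erd\H os and Kelly~\cite{EK}.
Add $s$ new vertices, where $D\le s<2D$ makes the order divisible by $D$.
Raise each old degree to $D-1$ by edges to the new vertices, using the new vertices in cyclic order.
This takes $o(D^2)$ edges.
The degrees still needed at the new vertices lie in $[0,s-1]$, differ by at most one, and have even sum, so a graph on the new vertices realises them.
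Let $H$ be the resulting graph.

At most $2jD^j$ closed $j$-walks of $B+I$ meet a new vertex. Consequently,
\[
 \kappa D^{m-3}\zeta_3-\zeta_m\ge(i\xi-C-o(1))D^m,
\]
where $C$ does not depend on $i$.
Fixing $i>C/\xi$, we obtain $0\le\zeta_m<\kappa D^{m-3}\zeta_3$.
Finally, $D^{m-3}=(1+o(1))(n/k)^{m-3}\le(c_m-\varepsilon+o(1))n^{m-4}$, so \eqref{eq:swap} is negative.
\end{proof}

\section{Quantitative stability}\label{sec:stability}

By Theorem~\ref{thm:main}, it is enough to control the distance to $W_k$ by $v$ and $Z_3$.
We use the following fact, proved by Ailon, Charikar, and Newman~\cite{ACN} in their analysis of random pivoting.
Suppose that the vertex pairs of a graph have nonnegative weights, and that the three pairs in each induced two-edge path have total weight at least $1$.
Then the graph can be turned into a disjoint union of cliques by a number of edge changes that is at most three times the total weight.

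\begin{proof}[Proof of Corollary~\ref{cor:stability}]
Put $q=1/k$. Consider first a finite graph of any density, with $U$, $u$, and $Z_3$ as in Section~\ref{sec:count}, and let $\bar v=\int(u-q)^2$.
Write $N_x$ for the neighbourhood of $x$ in $U$, and $|\cdot|$ for normalised size.
Give a non-edge $xy$ of $U$ the weight $2|N_x\cap N_y|/q$.
Give an edge $xy$ the weight $2|N_x\triangle N_y|/q$, increased by $1$ if $\min\{u(x),u(y)\}<q/2$.
Every induced path $xyz$ receives weight at least $1$, because
\[
 N_y\subseteq(N_x\cap N_z)\cup(N_y\setminus N_x)\cup(N_y\setminus N_z).
\]
The integral of the weights over ordered pairs is at most $(6Z_3+4\bar v)/q$.
Hence $U$ is within $L^1$-distance $\eta_0=18(Z_3+\bar v)/q$ of a disjoint union of cliques.
Let their measures be $x_1\ge x_2\ge\cdots$, padded with zeros. Comparing degrees gives
\[
 \eta:=\sum_ix_i|x_i-q|\le\sqrt{\bar v}+\eta_0 .
\]

Keep measure $\min\{x_i,q\}$ of the $i$th clique for $i\le k$, and redistribute everything else to form $k$ cliques of measure $q$.
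The measure moved is
\[
 \sigma=\sum_{i\le k}(q-x_i)_+=\sum_{i\le k}(x_i-q)_++\sum_{i>k}x_i .
\]
We have $q\sigma\le2\eta$, by the first expression if $x_k\ge q/2$ and by the second otherwise.
The redistribution has $L^1$-cost at most
\[
 2\Bigl(q\sigma+\sum_{i\le k}x_i(x_i-q)_++\sum_{i>k}x_i^2\Bigr)\le2(2q\sigma+\eta)\le10\eta .
\]
The graph is therefore within $10\sqrt{\bar v}+11\eta_0$ of a relabelling of $W_k$.
Applying this to graphs converging to $W$ gives
\[
 \delta_\square(W,W_k)\le10\sqrt{v(W)}+198\,kE_3(W),
\]
and \eqref{eq:main} yields the stated bound.

For optimality, take the complete multipartite graphon with parts of measures $q+s,q-s,q,\ldots,q$.
Restore the edge density $1-q$ by putting a constant density $O(s^2)$ inside the parts.
By symmetry there is no first-order change in the cycle density, so $E=O(s^2)$.
On the other hand, $W_k$ is regular, so the cut distance is at least $\frac12\norm{u-q}_1$, which has order $s$.
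\end{proof}

\section{Concluding remarks and further questions}\label{sec:conclusion}

We have not determined the minimum $C_m$-density between consecutive Tur\'an densities, for which a construction is proposed in~\cite{BDLP} when $m=5$.
Theorem~\ref{thm:main} raises the polynomial lower bound at each of these densities above $2/3$, but it does not reach that construction.

Two questions arise directly from the proofs.
The first is whether $E_m\ge\frac12(1-p)^{m-3}E_3$ holds for all $p\ge1/2$.
It does for regular graphons, by Proposition~\ref{prop:kappa}, but Section~\ref{sec:main} uses $q\le p/2$ to control irregular degrees.
The second is to evaluate $\kappa_m$ for $m\ge7$.
For $m=5$, the lower bound $\kappa_5'$ is attained because its minimiser $x=1/2$ matches the spectrum of the complete tripartite graphon.
For larger $m$, Proposition~\ref{prop:kappa} gives only the limit of $\kappa_m$ and two-sided estimates.

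\end{document}
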